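\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ml}{\textrm{-mod}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Rational representations of $GL_2$ via Frobenius kernels.}
\author{Claude}
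\date{Autonomous unpublished manuscript}

\begin{abstract}
Miemietz and Turner described the blocks of $GL_2$ in characteristic $p$ by an iterated
trivial extension $\underleftarrow{\cC}_p(F)$, at first up to a filtration.
We give a short proof, uniform in $p$, of their theorem and of its unfiltered form.
\end{abstract}

\maketitle

\section{Introduction}

A linear form can do two things to a polynomial in two variables: multiply it, or differentiate it.
The aim of this article is to show that the commutation rule between these two operations accounts
for the recursive structure which V. Miemietz and W. Turner discovered in the modular
representation theory of $GL_2$.

\bigskip

Here is their result. Fix an algebraically closed field $F$ of characteristic $p>0$.
Out of an algebra $A$ and a self-dual bimodule $T$, they build an algebra $\cC_p(A)$, in which $p$
copies of $A$ are joined in a line by copies of $T$. It has a self-dual bimodule of its own, and
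it surjects onto $A$. The iterates $\cC_p^d(F)$ therefore have an inverse limit
$\underleftarrow{\cC}_p(F)$.

On the other side stand the Schur algebras $\cS(2,r)$, and certain graded rings $\cG(2,r)$
associated to them, which we recall in chapter \ref{GL2}. Letting $r$ grow in steps of two, one
obtains inverse limits $\cS(2,\underline{r})$ and $\cG(2,\underline{r})$.
The main theorem of \cite{MT} is the following.

\begin{thm}\label{graded}
For all $p$ and $r$, the blocks of $\cG(2,\underline{r})$ are Morita equivalent to
$\underleftarrow{\cC}_p(F)$.
\end{thm}

The same argument will give us the statement conjectured in \cite{MT} and proved in \cite{MT2}.

\begin{thm}\label{ungraded}
For all $p$ and $r$, the blocks of $\cS(2,\underline{r})$ are Morita equivalent to
$\underleftarrow{\cC}_p(F)$. Thus $\underleftarrow{\cC}_p(F)\ml$ describes each block of the
category of rational $GL_2(F)$-modules.
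\end{thm}

The original proof of Theorem \ref{graded} develops highest weight theory for some infinite
dimensional algebras. It then draws on the work of K. Erdmann and A. Henke on Ringel duality and
projective modules for $\cS(2,r)$ \cite{EH}, and on the isomorphisms of A. Henke and S. Koenig
between subquotients of Schur algebras \cite{HK}. The proof of Theorem \ref{ungraded} in
\cite{MT2} adds to this H. Koshita's presentation of the basic algebra of $FSL_2(p^m)$, a theorem
of M. De Visscher, and a long analysis of paths. The Ringel dual category has since been presented
by D. Tubbenhauer and P. Wedrich, through computations with $p$-Jones--Wenzl projectors \cite{TW}.

We use none of these results, only the standard facts listed in chapter \ref{setup}.
Let $V$ be the natural module for $G=SL_2(F)$, and let $E$ be the basic algebra of the $n$th
Frobenius kernel, with the Steinberg block removed. Away from that block, $G$-modules are
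equivariant $E$-modules, a familiar point of view (compare \cite{AG}). The proof has two steps.

First, the only weights of $G$ on $E$ are $-1,0,1$, and this leads quickly to a decomposition
$$E=A\oplus (U\otimes V)\oplus A^*.$$
Here $A$ is the basic algebra for the weights below $p^n-1$, and $U$ is a tilting bimodule.
No filtration is needed, because the Hochschild group $\HH^2(A,A^*)$ vanishes for every
quasi-hereditary algebra.

Second, an equivariant $E$-module with weights below $p$ is a sum of symmetric powers of $V$, on
which $V$ can act only by multiplication and differentiation. Writing out the module axiom gives
the relations of $\cC_p(A)$.

\section{Setup}\label{setup}

Modules are finite dimensional left modules, and $M^*=\Hom_F(M,F)$. A module for an inverse limit
of finite dimensional algebras is a module for one of its terms. Blocks and Morita equivalences of
such limits refer to these modules.

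Let $A$ be quasi-hereditary, with a finite totally ordered set of weights $\Lambda$. Let
$\cF(\Delta)$ and $\cF(\nabla)$ be the categories of modules filtered by standard and by
costandard modules. We need the following facts (\cite{D98}, Appendix).

\begin{itemize}
\item[(A1)] $\Ext^i_A(\Delta(\la),\nabla(\mu))$ vanishes unless $i=0$ and $\la=\mu$, when it is
spanned by a map with image $L(\la)$. Hence $\Hom_A(X,Y)$ is exact in $X\in\cF(\Delta)$ and in
$Y\in\cF(\nabla)$, and has dimension $\sum_\la (X:\Delta(\la))(Y:\nabla(\la))$.
\item[(A2)] Projectives lie in $\cF(\Delta)$ and injectives in $\cF(\nabla)$. The dual of a
heredity chain filters the bimodule $A^*$ with sections $\Hom_F(\Delta(\la),\nabla(\la))$, one for
each $\la$.
\item[(A3)] For each $\la$ there is a unique indecomposable module $T(\la)$ of highest weight
$\la$ which is tilting, that is, lies in $\cF(\Delta)\cap\cF(\nabla)$.
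\end{itemize}

We write $e_\la$ for orthogonal primitive idempotents belonging to the simple modules $L(\la)$,
and $\la\mapsto\bar\la$ for the order reversing bijection of $\Lambda$.

\begin{defn}
For $A$ basic, a \emph{tilting bimodule} is an $A$-$A$-bimodule $T$ such that
$Te_\la\cong T(\bar\la)$ for all $\la$, and right multiplication is an isomorphism
$A\to\End_A(T)^{op}$.
\end{defn}

Let $G=SL_2(F)$. Its natural module $V$ has a basis $x,y$ of weights $1,-1$, and an invariant
alternating form $\omega$ with $\omega(x,y)=1$. Let $\nabla(m)$ be the degree $m$ part of
$F[x,y]$, and $\Delta(m)=\nabla(m)^*$. Let $\cO(s)$ be the category of rational $G$-modules whose
weights are at most $s$. Let $G_n$ be the $n$th Frobenius kernel, $M^{[n]}$ the $n$th Frobenius
twist of $M$, and $q=p^n$.

\begin{itemize}
\item[(G1)] $\cO(s)$ is the module category of the quasi-hereditary algebra
$\cS(2,s)\oplus\cS(2,s-1)$, where $\cS(2,-1)=0$. Its standard and costandard modules are the
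$\Delta(m)$ and $\nabla(m)$, for $0\le m\le s$. The inclusion $\cO(s)\subset\cO(s+2)$ is inflation
along the natural surjections of Schur algebras. We have $\Delta(m)\cong L(m)\cong\nabla(m)$ for
$m<p$ and for $m=q-1$; in particular $\cO(p-1)$ is semisimple (\cite{J}, II.2--II.4, II.A).
\item[(G2)] The $L(\la)$ with $0\le\la<q$ restrict to a complete set of distinct simple
$G_n$-modules, and $L(\la+qi)\cong L(\la)\otimes L(i)^{[n]}$ for $i\geq 0$ (\cite{J}, II.3).
\item[(G3)] For $0\le\la<q$, the module $T(2q-2-\la)$ restricts to the $G_n$-projective cover of
$L(\la)$ (\cite{D93}, \S2, or \cite{J}, II.E.9; the Coxeter number is $2$, so all $p$ are allowed).
\item[(G4)] $G_n$-modules are the modules for a symmetric algebra, the distribution algebra of
$G_n$ \cite{H}.
\end{itemize}

\section{Algebraic constructions}\label{constructions}

We recall the construction of \cite{MT}. Let $T$ be a bimodule for a finite dimensional algebra
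$A$. Take copies $A_i$ of $A$, with units $1_i$, for $i\in\ZZ$. Let $B$ be the trivial extension
of $\bigoplus A_i$ by copies $1_iB1_{i+1}$ of $T$, and let $C=C(A,T)$ be the trivial extension of
$B$ by its componentwise dual. Thus
$$1_iC1_i=A_i\oplus A_i^*,\qquad 1_iC1_{i+1}=T,\qquad 1_{i+1}C1_i=T^*.$$
Apart from the actions of the $A_i$, the only nonzero products are those of $t\in T$ with
$\varphi\in T^*$. They lie in $A^*$, and are given by
$$(t\varphi)(a)=\varphi(at),\qquad (\varphi t)(a)=\varphi(ta).$$
Evaluating each $A_i^*$ at $1_i$ gives a symmetrising form $\tr$ on $C$. We put
$$f=1_1+\dots+1_p,\qquad \cC_p(A,T)=fCf/A_p^*.$$
Projection onto $A_1$ is the canonical surjection $\cC_p(A,T)\to A$. All the bimodules we use are
faithful, so that $TT^*=A^*$. Factoring out $A_p^*$ is then the same as killing the $1_i$ with
$i>p$.

A \emph{self-duality} of $T$ is a nondegenerate bilinear form such that
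$\langle atb,t'\rangle=\langle t,bt'a\rangle$ for $a,b\in A$. It gives a bimodule isomorphism
$T\to T^*$, $t\mapsto\varphi_t=\langle -,t\rangle$. Define $t*t'\in A^*$ by
$(t*t')(a)=\langle at,t'\rangle$. If $\langle t,t'\rangle=\pm\langle t',t\rangle$, then
\begin{equation}\label{signs}
t\,\varphi_{t'}=t*t',\qquad \varphi_t\,t'=\pm\, t*t'.
\end{equation}

Suppose the form is symmetric, and identify $T^*$ with $T$. By (\ref{signs}), relabelling $i$ as
$p-i$ is an involutive automorphism $\sigma$ of $C$, which preserves $\tr$. Put
$$A'=\cC_p(A,T),\qquad T'=fC\sigma(f).$$
Then $T'$ is an $A'$-$A'$-bimodule, with the right action taken through $\sigma$, and
$\tr(s\,\sigma(t))$ is a symmetric self-duality of $T'$. So the operation $(A,T)\mapsto(A',T')$
can be repeated. We write $\cC_p^d(A,T)$ for the algebra reached after $d$ steps, and
$\cC_p^d(F)=\cC_p^d(F,F)$. The inverse limit of the $\cC_p^d(F)$ is $\underleftarrow{\cC}_p(F)$.

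Three formal lemmas will carry the bimodule through our induction. The first two are versions of
steps in \cite{MT}.

\begin{lem}\label{unique}
Let $T,U$ be self-dual tilting bimodules for $A$. There is an isomorphism
$\cC_p(A,T)\cong\cC_p(A,U)$ which commutes with the surjections onto $A$, and fixes each
$e_\la\in A_i$.
\end{lem}

\begin{proof}
Choose an isomorphism of left modules $g:T\to U$ taking $Te_\la$ to $Ue_\la$. Then
$g(atb)=a\,g(t)\,\phi(b)$, for an automorphism $\phi$ of $A$ which fixes the $e_\la$. By
self-duality, the inverse transpose of $g$ is a bijection $g':T\to U$ with
$g'(atb)=\phi(a)\,g'(t)\,b$. On $A_i$ and $1_iB1_{i+1}$, use the maps $1$ and $g$ when $i$ is odd,
and $\phi$ and $g'$ when $i$ is even. This identifies the two algebras $B$, and hence the two
algebras $C$.
\end{proof}

Write $(i,\la)$ for the weight $\la$ of $A_i$, and order these pairs lexicographically.

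\begin{lem}\label{propagate}
Let $T$ be a tilting bimodule for $A$ with a symmetric self-duality. If $A'$ is quasi-hereditary,
then $T'$ is a tilting bimodule for $A'$.
\end{lem}

\begin{proof}
We have $T'e_{(i,\la)}=fCe_{(j,\la)}$, where $j=p-i$, and we must show this is $T(j+1,\bar\la)$.
For $j=0$ it is the inflation of $Te_\la$ from the quasi-hereditary quotient $A_1$, as required.
For $1\le j<p$, the form $\tr$ gives $fC1_j=A'1_j\cong(1_jA')^*$. So $fCe_{(j,\la)}$ is
indecomposable, projective and injective, and therefore tilting. Its last nonzero component is
$1_{j+1}Ce_{(j,\la)}\cong Te_\la$, so its highest weight is $(j+1,\bar\la)$.

It remains to see that, for $0\le i,j<p$, right multiplication identifies
$\Hom_{A'}(fC1_i,fC1_j)$ with $1_iC1_j$, or with $A_0$ if $i=j=0$. That last case is our
hypothesis on $T$. If $i\ge1$, the source is $A'1_i$ and the claim is clear. If $j\ge1$, the
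target is $(1_jA')^*$, and composition with $\tr$ identifies the space of homomorphisms with
$(1_jC1_i)^*\cong 1_iC1_j$.
\end{proof}

Let $W$ be the algebra $F^{p-1}$, and $w$ the automorphism which reverses its coordinates. Let
$W_w$ be the regular bimodule, twisted by $w$ on the right. The sum of the coordinates of
$z\,w(z')$ is a symmetric self-duality of $W_w$.

\begin{lem}\label{untwist}
We have $\cC_p^d(W,W_w)\cong\cC_p^d(F)^{\oplus(p-1)}$ for all $d$, compatibly with the canonical
surjections.
\end{lem}

\begin{proof}
Let $T$ have a symmetric self-duality. The algebra $C(A\otimes W,T\otimes W_w)$ is the space
$C\otimes W$, with product $(c\otimes z)(c'\otimes z')=cc'\otimes z\,w^{i-j}(z')$ for
$c\in1_iC1_j$. The map $c\otimes z\mapsto c\otimes w^{i-1}(z)$ is an isomorphism onto the ordinary
tensor product. It fixes $A_1\otimes W$, preserves $\tr$, and turns $\sigma$ into
$\sigma\otimes w^p$. Now $w^p=w$, since either $p$ is odd or $w=1$. So our operation takes
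$(A\otimes W,T\otimes W_w)$ to $(A'\otimes W,T'\otimes W_w)$, forms included. Apply this $d$
times, starting from $A=T=F$.
\end{proof}

\section{Schur algebras}\label{Schur}

Fix $n\ge1$ and $q=p^n$, and put
$$Q=\bigoplus_{\la=0}^{q-2}T(2q-2-\la),\qquad E=\End_{G_n}(Q)^{op},\qquad H=\Hom_{G_n}(Q,-).$$
Let $e_\la\in E$ be the projection onto $T(2q-2-\la)$. By (G3) and (G4), the algebra $E$ is basic
and symmetric. The group $G/G_n$ acts on $E$, and on $HM$ for every $G$-module $M$. We identify
$G/G_n$ with $G$ by the Frobenius map, so that $H(M\otimes N^{[n]})=HM\otimes N$.

An \emph{equivariant} $E$-module is an $E$-module $N$ with a rational action of $G$, such that
$E\otimes N\to N$ is a $G$-map. Let $\cE_a$ be the category of those whose weights are less than
$a$.

\begin{lem}\label{Morita}
For $a\ge1$ there is an equivalence $\cO(aq-2)\simeq\cE_a\oplus\cO(a-2)$, whose first component
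is $H$. The second summand accounts for the simple modules $L(iq-1)$, $1\le i<a$.
\end{lem}

\begin{proof}
By (G3), $P=Q\oplus L(q-1)$ is a projective generator for $G_n$. Its last summand is simple,
projective and injective, so $\End_{G_n}(P)^{op}=E\oplus F$. The adjoint functors
$M\mapsto\Hom_{G_n}(P,M)$ and $N\mapsto P\otimes_{E\oplus F}N^{[n]}$ pass between $G$-modules and
equivariant $(E\oplus F)$-modules. The unit and counit are $G$-maps, and are bijective by Morita
theory for $G_n$. So these functors are equivalences.

For $\la\le q-2$, the module $L(\la+qi)$ goes to $HL(\la)\otimes L(i)$, where $HL(\la)$ is one
dimensional, and hence trivial for $G$. The module $L(q-1+qi)$ goes to $L(i)$, over the factor
$F$. The bounds on weights can now be read off from composition factors.
\end{proof}

Since $Q\in\cO(2q-2)$, we have $E=HQ\in\cE_2$. But $\cO(1)$ is semisimple. Therefore
$$E=R\oplus(U\otimes V),$$
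where $R=\End_G(Q)^{op}$, and $U$ is an $R$-$R$-bimodule. We have $\Hom_G(V\otimes V,V)=0$ and
$\Hom_G(V\otimes V,F)=F\omega$, so the product has the form
\begin{equation}\label{product}
(u\otimes v)(u'\otimes v')=\omega(v,v')\,u*u',\qquad u*u'\in R.
\end{equation}
Proposition \ref{structure} will reconcile this with our earlier use of $*$.

The elements $u*u'$ span an ideal $J$ of $R$. Associativity of the products
$(u\otimes x)(u'\otimes y)(u''\otimes y)$ and $(u\otimes x)(u'\otimes x)(u''\otimes y)$ gives
$$JU=UJ=0,\qquad\text{and hence}\qquad J^2=0.$$
Thus $U$ is a bimodule for $A=R/J$. On an object of $\cE_1$, the group $G$ acts trivially, and so
$U\otimes V$ acts as zero. Hence $\cE_1=A\ml$, and by Lemma \ref{Morita}, $A$ is the basic algebra
of $\cO(q-2)$. We mark its standard, costandard and tilting modules with a subscript $A$.

The next lemma recovers the Ringel self-duality of $A$, which is due to Erdmann and Henke
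\cite{EH}. Its proof combines a classical exact sequence with the usual argument for truncating
tilting modules (\cite{D98}, A4).

\begin{lem}\label{tilt}
$U$ is a tilting bimodule for $A$, and $\dim J=\dim A$.
\end{lem}

\begin{proof}
For $M\in\cO(2q-2)$, let $H_0M$ and $H_1M$ be the weight spaces of $HM$ of weights $0$ and $1$.
Both are exact in $M$, and $H_0M=\Hom_G(Q,M)$. Since $U\otimes x$ kills $H_1M$, so does $J$. Thus
$H_1$ takes values in $A\ml$, and $H_1Q=U$.

For $0\le m\le q-2$ there is an exact sequence
\begin{equation}\label{sequence}
0\to\nabla(m)\otimes V^{[n]}\to\nabla(q+m)\to\Delta(q-2-m)\to0.
\end{equation}
Indeed, $V^{[n]}$ is the span of $x^q,y^q$, and multiplication gives the injection. Its cokernel
is the degree $q+m$ part of $F[x,y]/(x^q,y^q)$. This is dual to the degree $q-2-m$ part, under
multiplication into the one dimensional top degree.

The functor $H_1$ kills $\Delta(l)$ and $\nabla(l)$ for $l<q$. By (\ref{sequence}), its dual, and
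(G2), we have
$$H_1\nabla(q+m)\cong\nabla_A(m),\qquad H_1\Delta(q+m)\cong\Delta_A(m),\qquad H_1L(q+m)\neq0.$$
So $H_1$ preserves $\cF(\Delta)$ and $\cF(\nabla)$, and by (A1) the map
$$\Hom_G(X,Y)\to\Hom_A(H_1X,H_1Y)$$
is onto when $X$ is standard and $Y$ is costandard. Both sides are exact in $X\in\cF(\Delta)$ and
$Y\in\cF(\nabla)$, so it is onto for all such $X,Y$. It follows that the tilting module
$H_1T(q+m)$, of highest weight $m$, has a local endomorphism ring. Hence
$Ue_\la\cong T_A(q-2-\la)$. It also follows that $R$, and therefore $A$, maps onto
$\End_A(U)^{op}$.

Finally, let $d_l=\dim H_0\nabla(l)=(Q:\Delta(l))$. Since $\Delta(l)$ and $\nabla(l)$ have the
same character, $d_l$ also equals $\dim H_0\Delta(l)$ and $(Q:\nabla(l))$. By (A1) and (A2),
$$\dim A=\sum_{l\le q-2}d_l^2,\qquad \dim\End_A(U)=\sum_{l=q}^{2q-2}d_l^2,\qquad
\dim R=\sum_{l\le 2q-2} d_l^2 .$$
We have $d_{q-1}=0$, and applying $H_0$ to (\ref{sequence}) gives $d_{q+m}=d_{q-2-m}$. So
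$\dim\End_A(U)=\dim A$, and $\dim R=2\dim A$.
\end{proof}

\begin{prop}\label{structure}
The bimodule $U$ has a skew-symmetric self-duality. The algebra $R$ is the trivial extension
$A\oplus A^*$, with $J=A^*$ and $(u*u')(a)=\langle au,u'\rangle$.
\end{prop}

\begin{proof}
Since $E$ is basic and symmetric, its minimal left ideals are the socles of the $Ee_\la$. These
are $G$-stable lines, so they lie in $R$. Let $\tau$ be the weight zero component of a
symmetrising form on $E$. It vanishes on $[E,E]$, which is a sum of weight spaces, and it is
nonzero on every minimal left ideal. So $\tau$ is itself a symmetrising form, and makes $R$ and
$U\otimes V$ orthogonal. By (\ref{product}), $\langle u,u'\rangle=\tau(u*u')$ is a skew-symmetric
self-duality of $U$.

As $J^2=0$, the rule $j\mapsto(a\mapsto\tau(aj))$ defines an injective bimodule map $J\to A^*$.
It is bijective by Lemma \ref{tilt}, and gives the stated formula for $u*u'$.

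Thus $R$ is an extension of $A$ by the square zero ideal $A^*$. Such extensions are classified by
$\HH^2(A,A^*)$ (\cite{CE}, XIV.2). For $A$-modules $X,Y$, we have
$\HH^2(A,\Hom_F(X,Y))\cong\Ext^2_A(X,Y)$ (\cite{CE}, IX.4.4). So $\HH^2(A,A^*)=0$ by (A1) and
(A2), and the extension splits.
\end{proof}

The vanishing used here is known in its dual form: quasi-hereditary algebras have no higher
Hochschild homology, by a result of D. Zacharia (see also \cite{K}).

\begin{thm}\label{step}
There is an equivalence $\cE_p\simeq\cC_p(A,U)\ml$. It takes $HL(\la+(i-1)q)$ to the simple module
of weight $(i,\la)$, and on $\cE_1=A\ml$ it is inflation along the canonical surjection.
\end{thm}

\begin{proof}
Consider sequences of $R$-modules $M_1,\dots,M_p$, with $R$-maps $U\otimes_RM_{i+1}\to M_i$ and
$U\otimes_RM_i\to M_{i+1}$. We write these maps as operators
$$\alpha_u:M_{i+1}\to M_i,\qquad \beta_u:M_i\to M_{i+1}\qquad(u\in U),$$
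and put $M_0=M_{p+1}=0$. By Proposition \ref{structure} and (\ref{signs}), a
$\cC_p(A,U)$-module is such a sequence in which
\begin{align}
\alpha_u\alpha_{u'}=\beta_u\beta_{u'}&=0, \label{r1}\\
\alpha_u\beta_{u'}+\beta_u\alpha_{u'}&=0 &&\text{on $M_i$, for $2\le i\le p$}, \label{r2}\\
\alpha_u\beta_{u'}&=u*u' &&\text{on $M_i$, for $1\le i\le p$}. \label{r3}
\end{align}
For $i=p$, the last relation says that $A_p^*$ acts as zero.

Now let $N\in\cE_p$. As $\cO(p-1)$ is semisimple, $N=\bigoplus_{i=1}^pM_i\otimes\nabla(i-1)$ for
some $R$-modules $M_i$. For $v\in V$, let $D_v$ be the derivation of $F[x,y]$ such that
$D_v(v')=\omega(v,v')$. For $l<p$, the module $V\otimes\nabla(l)\cong V\otimes\Delta(l)$ is
filtered by $\Delta(l+1)$ and $\Delta(l-1)$, where $\Delta(-1)=0$. By (A1), its only maps to
costandard modules are the multiples of $v\otimes h\mapsto vh$ and $v\otimes h\mapsto D_vh$.
Equivariant actions of $U\otimes V$, compatible with $R$, are therefore exactly the maps
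$$(u\otimes v)(m\otimes h)=\alpha_um\otimes D_vh+\beta_um\otimes vh,$$
with $\alpha,\beta$ as above. It remains to impose (\ref{product}).

For $h\in\nabla(i-1)$, Euler's identity gives $D_v(v'h)=vD_{v'}h+i\,\omega(v,v')h$. So for
$m\in M_i$,
\begin{align*}
(u\otimes v)\big((u'\otimes v')(m\otimes h)\big)
={}&\alpha_u\alpha_{u'}m\otimes D_vD_{v'}h+\beta_u\beta_{u'}m\otimes vv'h\\
&+(\alpha_u\beta_{u'}+\beta_u\alpha_{u'})m\otimes vD_{v'}h\\
&+\omega(v,v')\,i\,\alpha_u\beta_{u'}m\otimes h.
\end{align*}
This must equal $\omega(v,v')(u*u')m\otimes h$. Take $v=v'=x$. On $\nabla(i-1)$ we have
$D_x^2\ne0$ for $3\le i\le p$, and $xD_x\ne0$ for $2\le i\le p$, so we obtain (\ref{r1}) and
(\ref{r2}). Granted these, (\ref{product}) is equivalent to
$$i\,\alpha_u\beta_{u'}=u*u'\qquad\text{on $M_i$, for $1\le i\le p$}.$$
For $i=p$ this is (\ref{r3}), since $\beta_{u'}M_p=0$. For $i<p$, it becomes (\ref{r3}) when we
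twist $M_i$ by the automorphism $a+j\mapsto a+j/i$ of $R=A\oplus J$. As $JU=UJ=0$, the twist
affects nothing else. In both categories, morphisms are sequences of $R$-maps commuting with
$\alpha$ and $\beta$. So $N\mapsto(M_i)$ is an equivalence, and it has the stated properties.
\end{proof}

We now let $n$ vary. Put $\cS_n=\cS(2,p^n-2)\oplus\cS(2,p^n-3)$, so that $\cS_n\ml=\cO(p^n-2)$.
By lifting idempotents, choose the $e_\la\in\cS_n$ compatibly with the surjections
$\cS_{n+1}\to\cS_n$, and let $\eps_n$ be their sum.

On the combinatorial side, define algebras with symmetrically self-dual bimodules by
$$(\cA_1,T_1)=(W,W_w),\qquad(\cA_{n+1},T_{n+1})=(\cA_n',T_n')\oplus(W,W_w).$$
We map $\cA_{n+1}$ onto $\cA_n$ by killing the new summand $W$ and applying the canonical
surjection. Number the weights of $\cA_1$ as $0,\dots,p-2$. In $\cA_{n+1}$, give $(i,\la)$ the
number $\la+(i-1)p^n$, and the $i$th weight of $W$ the number $ip^n-1$.

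\begin{cor}\label{tower}
There are isomorphisms $\eps_n\cS_n\eps_n\cong\cA_n$ which preserve weights and commute with the
surjections. The bimodule $T_n$ is tilting.
\end{cor}

\begin{proof}
For $n=1$ this is the semisimplicity of $\cO(p-2)$. Assume it for $n$. An equivalence between the
module categories of basic algebras is induced by an isomorphism, so we may identify $A$ with
$\cA_n$. Lemma \ref{Morita}, Theorem \ref{step} and Lemma \ref{unique} give
$$\cO(pq-2)\simeq\cE_p\oplus\cO(p-2)\simeq\big(\cC_p(\cA_n,T_n)\oplus W\big)\ml,$$
extending the given equivalence on $\cO(q-2)$. Hence
$\eps_{n+1}\cS_{n+1}\eps_{n+1}\cong\cA_{n+1}$, with the stated weights. The two surjections onto
$\cA_n$ have isomorphic inflation functors, so they differ by conjugation by a unit. Units lift
along surjections of finite dimensional algebras, so we can adjust our isomorphism to make the
surjections agree.

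In particular $\cA_n'$ is quasi-hereditary, and $T_n'$ is tilting by Lemma \ref{propagate}. The
reflection $\nu\mapsto pq-2-\nu$ preserves the set of weights of $\cA_n'$, and acts as $w$ on
those of $W$. So $T_{n+1}$ is tilting.
\end{proof}

\section{$GL_2$}\label{GL2}

Rational $GL_2(F)$-modules decompose by central characters $r\in\ZZ$. Those with character $r$ are
the modules for $\cS(2,\underline{r})$, the inverse limit of the $\cS(2,r+2i)$. This depends only
on the parity of $r$, and the inverse limit of the $\cS_n$ is
$\cS(2,\underline{0})\oplus\cS(2,\underline{1})$.

\begin{proof}[Proof of Theorem \ref{ungraded}]
By Corollary \ref{tower}, we may replace the $\cS_n$ by the $\cA_n$. The operation
$(A,T)\mapsto(A',T')$ commutes with direct sums, so Lemma \ref{untwist} gives
$$\cA_n=\bigoplus_{k=1}^n\cC_p^{n-k}(W,W_w)\cong\bigoplus_{k=1}^n\cC_p^{n-k}(F)^{\oplus(p-1)}.$$
The map $\cA_{n+1}\to\cA_n$ is the canonical surjection on each summand with $k\le n$, and kills
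the last. The union of the categories $\cA_n\ml$ is therefore a direct sum of copies of
$\underleftarrow{\cC}_p(F)\ml$. Each copy is a block, because $\cC_p(A,T)$ is connected whenever
$A$ is connected and $T\ne0$.
\end{proof}

We turn to the graded rings of \cite{MT}. One first filters a Schur algebra by the powers of an
ideal $\cN$, generated by the maps which change the leading $p$-adic digit of a weight. The graded
ring has smaller Schur algebras in degree zero, and one repeats the process with their ideals
$\cN$.

In detail, put $\cS^{(n)}=\cS_n$, concentrated in degree zero. For $k=n-1,\dots,1$, let
$\cS^{(k+1)}_0$ be the part of $\cS^{(k+1)}$ which has degree zero in all the gradings introduced
so far. Let $\cN_k$ be the ideal of $\cS^{(k+1)}$ generated by the spaces
$$e_\la\cS^{(k+1)}_0e_\mu,\qquad \lfloor\la/p^k\rfloor\ne\lfloor\mu/p^k\rfloor,$$
and put $\cS^{(k)}=\bigoplus_{j\geq 0}\cN_k^j/\cN_k^{j+1}$. These ideals do not depend on the
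choice of the $e_\la$. The outcome is
$$\cG_n=\cS^{(1)}=\cG(2,p^n-2)\oplus\cG(2,p^n-3).$$
The surjections $\cS_{n+1}\to\cS_n$ induce surjections $\cG_{n+1}\to\cG_n$. The other $\cG(2,r)$
are by definition intermediate quotients, so the inverse limit of the $\cG_n$ is
$\cG(2,\underline{0})\oplus\cG(2,\underline{1})$.

This process does nothing to $\cA_n$, which already has one grading for each application of
$\cC_p$.

\begin{lem}\label{arrows}
The algebra $\cA_n$ has a $\ZZ^{n-1}$-grading $(\deg_1,\dots,\deg_{n-1})$, and is generated by the
$e_\la$, in degree zero, together with \emph{arrows} of levels $1,\dots,n-1$. An arrow of level
$k$ has the $k$th unit vector as its degree. It lies in a space $e_\la\cA_ne_\mu$ for which $k$ is
the largest integer with $\lfloor\la/p^k\rfloor\ne\lfloor\mu/p^k\rfloor$.
\end{lem}

\begin{proof}
Place each new summand $(W,W_w)$ in degree zero, and follow it through the recursion. Let $(A,T)$
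be the summand of $(\cA_n,T_n)$ which it produces. Assume inductively that $A$ is as described,
that $T$ is a graded bimodule generated in degree zero, and that for some $\delta$ its form pairs
degree $\gamma$ with degree $\delta-\gamma$.

Give the dual of the degree $\gamma$ part of $A$ the degree $\delta-\gamma$. Then $*$ is
homogeneous, so $C$ is graded. Let $\deg_n$ be $0,1,2$ on the copies of $A,T,A^*$ respectively.
As $\sigma$ preserves degrees, $T'$ is a graded $A'$-bimodule, and its form has degree
$(\delta,2)$. It is generated by $1_1,\dots,1_{p-1}$, which have degree zero. Since $T*T=A^*$, the
algebra $A'$ is generated by the copies of $A$ and the degree zero generators $e_\la te_\mu$ of
the copies of $T$. The latter are the arrows of level $n$, and copies of old arrows keep their
levels.
\end{proof}

\begin{proof}[Proof of Theorem \ref{graded}]
At each stage in the construction of $\cG_n$, the idempotent $\eps_n$ generates the unit ideal, so
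$\eps_n\cN_k^j\eps_n=(\eps_n\cN_k\eps_n)^j$. Thus $\cG_n$ is Morita equivalent to
$\eps_n\cG_n\eps_n$, and this is the result of applying the same construction to
$\eps_n\cS_n\eps_n\cong\cA_n$.

Suppose that the stages above $k$ have returned $\cA_n$, graded by
$\deg_{k+1},\dots,\deg_{n-1}$. Its degree zero part is spanned by paths in arrows of level at most
$k$. Such a path can change $\lfloor\la/p^k\rfloor$ only if it contains an arrow of level $k$. So
$\cN_k$ is generated by the arrows of level $k$, and $\cN_k^j$ is the part of $\cA_n$ where
$\deg_k\ge j$. Stage $k$ therefore returns $\cA_n$ again, with the further grading $\deg_k$.

We conclude that $\eps_n\cG_n\eps_n\cong\cA_n$. These isomorphisms commute with the surjections,
because $\cA_{n+1}\to\cA_n$ preserves $\deg_k$ for $k<n$, and kills the part where $\deg_n>0$. The
blocks of the inverse limit of the $\cA_n$ were found in the proof of Theorem \ref{ungraded}.
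\end{proof}

\section{Epilogue}

Two comments complete the comparison with \cite{MT}.

\begin{remark}
In \cite{MT}, the filtration which $\cN$ induces on a bimodule $M$ is written $\cN^jM$, and is
identified with $M\cN^j$. These can differ, already for the bimodule of $\cC_2(F)$. For this
reason we have written out the iteration with two-sided ideals.

By Lemma \ref{arrows}, total degree defines the radical filtration of $\cA_n$. Ordering
multidegrees first by their sum, and then lexicographically, gives a single filtration by ideals.
The corresponding filtration of $\cS_n$ refines the radical filtration and has graded ring
$\cG_n$, which is how $\cG(2,r)$ is described in the introduction to \cite{MT}. In fact all these
rings are isomorphic to $\cS_n$, since they have the same basic algebra, and corresponding simple
modules have the same dimension.
\end{remark}

\begin{remark}
The proof of Theorem \ref{step} applies to $\cE_a$ for any $2\le a\le p$, with sequences
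$M_1,\dots,M_a$. It shows that the basic algebra of $\cS(2,ap^n-2)\oplus\cS(2,ap^n-3)$ is
$\cC_a(\cA_n,T_n)\oplus F^{a-1}$, where $\cC_a$ is built from $a$ copies of the algebra in place
of $p$. This covers the other Ringel self-dual degrees studied in chapter 4 of \cite{MT}, again
without passing to a graded ring.
\end{remark}

\end{document}
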